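\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\RN}{{\mathbb R}^{n+1}}
\newcommand{\sN}{\mathbb{S}^{n}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\KN}{{\mathcal{K}}^{n+1}}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Kap}{\operatorname{Cap}}
\newcommand{\Hess}{{\operatorname{D}}^2}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}

\title{A series solution to the Christoffel--Minkowski problem without symmetry assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Necessary and sufficient conditions are given for a Borel measure on the sphere to be the $j$th area measure of a convex body, for every $j$ and with no assumption of symmetry or regularity. The support function of the body is the generalized sum of a series of polynomials, whose $m$th term is computed from the moments of order at most $m$ of the measure by a finite algebraic recursion. As in the solution of the Christoffel problem by Berg and Firey, the main condition is a subadditivity property of this explicit expression. In top degree it holds automatically, which gives Minkowski's theorem together with a formula for the body. The proof is based on a penalized Hessian equation that has a unique positive admissible solution for all smooth positive data.
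\end{abstract}

\section{Introduction}
A convex body in $\RN$ has area measures of orders $j=1,\ldots,n$. These are measures on the unit sphere $\sN$, and for a smooth body their densities are the normalized elementary symmetric functions of the principal radii of curvature. The Christoffel--Minkowski problem asks which measures arise in this way.

The two extreme orders are classical. For $j=n$, a measure belongs to a body with interior points exactly when it is centered and not concentrated on a great subsphere \cite[Section 8.2]{Schneider}. For $j=1$ the problem is linear, and Berg \cite{Berg} and Firey \cite{Firey68} solved it by writing down a function of the measure that has to be subadditive. In the intermediate orders, Guan and Ma \cite{GM} found a sufficient condition for regular densities (see also \cite{BIS}), and Guan, Ma, and Zhou \cite{GMZ} proved that regular, positive, centered densities always admit admissible, possibly non-convex, solutions. Necessary and sufficient conditions for bodies of revolution are due to Firey \cite{Firey70} in the regular case. For general bodies of revolution they were obtained by Brauner, Hofst\"atter, and Ortega-Moreno \cite{BHO} and by Mussnig and Ulivelli \cite{MU}. The main theorem of \cite{MU} moreover expresses the support function of the body through the measure.

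\medskip

In this article we give a characterization and a representation formula for arbitrary measures, in all orders and dimensions. The classical existence and uniqueness theorems are not used.

\subsection{Christoffel--Minkowski Problem}
Throughout, $n\geq 2$ and $j\in\{1,\ldots,n\}$. We write $\KN$ for the set of non-empty, compact, convex subsets of $\RN$, and $h_K$ and $S_j(K,\cdot)$ for the support function and the $j$th area measure of $K\in\KN$. Let $\omega$ be the surface area of $\sN$ and $\sigma$ the uniform probability measure on $\sN$. Functions on $\sN$ are identified with their $1$-homogeneous extensions to $\RN$. For a symmetric matrix $A$, let $[A]_k$ be the $k$th elementary symmetric function of its eigenvalues. For $n\times n$ matrices and for $u\in C^2(\sN)$ we put
\[
s_k(A)=\tbinom{n}{k}^{-1}[A]_k,\qquad W_u=\nabla^2u+uI,
\]
where $\nabla^2$ is the spherical Hessian, whose trace we denote by $\Delta$. If $h_K$ is smooth, then $\d S_j(K,\cdot)=\omega\,s_j(W_{h_K})\d\sigma$.

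Given a non-zero finite Borel measure $\mu$ on $\sN$, let $\bar\mu=\mu/\mu(\sN)$, and consider the Poisson integral
\[
p_t(z)=\int_{\sN}\frac{1-t^2}{(1-2t\langle y,z\rangle+t^2)^{\frac{n+1}2}}\d\bar\mu(y)=\sum_{m=0}^\infty t^m\,Y_m(z),\qquad t\in[0,1).
\]
Here $Y_m(z)=\frac{2m+n-1}{n-1}\int C_m^{(n-1)/2}(\langle y,z\rangle)\d\bar\mu(y)$, with the Gegenbauer polynomials $C_m^{(n-1)/2}$, is the $m$th spherical harmonic of $\bar\mu$. We set $H_0=1$ and define $H_1,H_2,\ldots$ recursively by
\begin{equation}
\label{eq:recursion}
\tfrac jn(2\Delta+n)H_m=[t^m]\Big(q^j\,(p_t+1-t)-(q^j+1-t)\,s_j(W_q)\Big),\qquad q=\sum_{k=0}^{m-1}t^kH_k,
\end{equation}
where $[t^m]$ extracts the coefficient of $t^m$. The right side is a polynomial of degree at most $m$ on $\sN$, and $2\Delta+n$ multiplies spherical harmonics of degree $k$ by $n-2k(k+n-1)\neq0$. Thus $H_m$ is obtained from the moments of $\bar\mu$ of order at most $m$ by finitely many arithmetic operations. We will see in Theorem~\ref{thm:hessian} that, for every $\mu$ and every $t\in[0,1)$, the limit
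\begin{equation}
\label{eq:ut}
u_t=\lim_{\delta\to0^+}\Big(1+\sum_{m=1}^\infty m^{-\delta m}\,t^m H_m\Big)
\end{equation}
exists uniformly on $\sN$ and is positive. We measure its failure to be subadditive by
\[
d_\mu(t)=\max_{|x|,|y|\leq1}\frac{u_t(x+y)-u_t(x)-u_t(y)}{\max_{\sN}u_t}\geq 0.
\]
Lastly, $v^\circ$ denotes a function $v$ on $\sN$ with its spherical harmonic of degree one removed. In particular, $h_K^\circ$ is the support function of the translate of $K$ whose Steiner point is the origin $o$.

\begin{theorem}
\label{thm:main}
Let $j\in\{1,\ldots,n\}$ and let $\mu$ be a non-zero finite Borel measure on $\sN$. Then $\mu=S_j(K,\cdot)$ for some $K\in\KN$ with $\dim K\geq j+1$ if and only if
\begin{enumerate}
\item[\rm(i)] $\mu$ is centered and not concentrated on a great subsphere,
\item[\rm(ii)] $\mu(E\cap\sN)=0$ for every linear subspace $E$ of dimension $n-j$, and
\item[\rm(iii)] $\liminf_{t\to1^-}d_\mu(t)=0$.
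\end{enumerate}
In this case $K$ is unique up to translations and, with $r_\mu=(\mu(\sN)/\omega)^{1/j}$,
\begin{equation}
\label{eq:formula}
h_K^\circ=r_\mu\lim_{t\to1^-}\,\lim_{\delta\to0^+}\Big(1+\sum_{m=1}^\infty m^{-\delta m}\,t^m H_m^\circ\Big)
\end{equation}
uniformly on $\sN$. More precisely,
\begin{equation}
\label{eq:rate}
\|u_t^\circ-r_\mu^{-1}h_K^\circ\|_\infty+d_\mu(t)\leq C(1-t)^\gamma\qquad\text{for }0<1-t<1/C,
\end{equation}
where $\gamma>0$ depends only on $n$, and $C\geq1$ depends only on $n$ and on
\[
\theta_\mu=\min_{e\in\sN}\int_{\sN}\max\{\langle e,z\rangle,0\}\d\bar\mu(z).
\]
\end{theorem}

The assumption on the dimension only removes trivial cases. Indeed, $S_j(K,\cdot)=0$ if $\dim K<j$, while for $\dim K=j$ one obtains exactly the positive multiples of the uniform measures on $(n-j)$-dimensional great subspheres.

For $j=n$, condition (ii) is void and $d_\mu\equiv0$, so that Theorem~\ref{thm:main} is Minkowski's theorem, supplemented by a formula for the solution. For $j<n$, condition (iii) is of the same kind as the condition of Berg and Firey, and like theirs it can be hard to verify for a given measure. It is less elementary than the monotonicity condition that is available for bodies of revolution \cite{MU}. However, for $1<j<n$ no system of linear inequalities, such as that one, can describe all $j$th area measures (see Section~\ref{se:observations}). In Theorem~\ref{thm:alternative} we show that (iii) may be replaced by an equality between two numbers associated with $\mu$.

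\subsection{Hessian Equations}
Let $\Gamma_j$ be the cone of symmetric $n\times n$ matrices on which $s_1,\ldots,s_j$ are positive, and let
\[
\A=\{u\in C^\infty(\sN): u>0\text{ and }W_u\in\Gamma_j\text{ on }\sN\}
\]
be the set of positive admissible functions. A natural attempt at Theorem~\ref{thm:main} is to solve $s_j(W_u)=p_t$ by means of \cite{GMZ} and to expand the solution in $t$. But admissible solutions need not be positive, and we need positivity both to invert the linearized operator and to pass to the limit $t\to1$. We therefore modify the equation where $u$ is small.

\begin{theorem}
\label{thm:hessian}
For every $\eps>0$ and every positive $p\in C^\infty(\sN)$, the equation
\begin{equation}
\label{eq:pde}
s_j(W_u)=\frac{u^j}{u^j+\eps}\,(p+\eps)
\end{equation}
has exactly one solution $u\in\A$. If $p=p_t$ is associated with a non-zero finite Borel measure as above and $\eps=1-t$, where $t\in[0,1)$, then the limit \eqref{eq:ut} exists in $C^2(\sN)$ and equals this solution.
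\end{theorem}

Equation \eqref{eq:pde} is of Orlicz--Christoffel--Minkowski type; see \cite{LW} for uniqueness results for such equations. Our estimates adapt arguments of Guan and Ma \cite{GM} and of Hu, Ma, and Shen \cite{HMS}, and the linearization is treated along the lines of Guan and Xia \cite{GX}. For the Minkowski problem, continuation from the sphere combined with spherical harmonics was recently studied as a numerical method by Li, Liu, and Tang \cite{LLT}.

\section{Preliminaries}
We refer to \cite{Schneider} for convex bodies and to \cite{GT,Wang} for elliptic equations. Integrals without a domain are over $\sN$, and $\|\cdot\|_2$ is the norm of $L^2(\sigma)$. We write $B_\rho(x)$ for a closed ball in $\RN$ and $\Kap_\alpha(e)$ for the open spherical cap with center $e$ and radius $\alpha\in(0,\frac\pi2]$. The notation $u[k]$ stands for $k$ copies of an argument $u$.

\subsection{Elementary Symmetric Functions}
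The following facts are standard \cite{Garding,CNS,Wang}. The set $\Gamma_j$ is an open convex cone on whose boundary $s_j$ vanishes, and $\Gamma_n$ consists of the positive definite matrices. Let $s(A_1,\ldots,A_j)$ be the polarization of $s_j$, and let $A_2,\ldots,A_j\in\Gamma_j$. Then $s(X,A_2,\ldots,A_j)>0$ if $X\in\Gamma_j$ or if $X\neq0$ is positive semidefinite. For $j\geq2$ and every symmetric $X$, G\aa rding's inequality gives
\begin{equation}
\label{eq:garding}
s(X,A_2,A_3,\ldots,A_j)^2\geq s(X,X,A_3,\ldots,A_j)\,s(A_2,A_2,A_3,\ldots,A_j).
\end{equation}
The function $F=s_j^{1/j}$ is concave on $\Gamma_j$ and satisfies $F\leq s_1$. At a diagonal matrix $A\in\Gamma_j$ its derivative is diagonal with positive entries $F^{ii}$, and $F^{ii}\leq F^{kk}$ if $A_{ii}\geq A_{kk}$. Moreover, $\sum_iF^{ii}=s_{j-1}/F^{j-1}\geq1$. If $j\geq2$, then $[A]_2>0$, and Newton's inequalities give $s_{j-1}^{j-1}\geq s_1s_j^{j-2}$. Hence the Hilbert--Schmidt norm satisfies
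\begin{equation}
\label{eq:newton}
|A|\leq\tr A\leq nF(A)\Big(\sum\nolimits_iF^{ii}\Big)^{j-1}\qquad(j\geq2).
\end{equation}

\subsection{Mixed Volumes of Admissible Functions}
For $v_0,\ldots,v_j\in C^\infty(\sN)$ let
\[
V(v_0,\ldots,v_j)=\int v_0\,s(W_{v_1},\ldots,W_{v_j})\d\sigma,\qquad \E(v)=V(v[j+1]).
\]
On support functions, $V$ is a multiple of a mixed volume with $n-j$ unit balls. Every smooth function is a difference of smooth support functions, so $V$ is symmetric. It is positive on $\A^{j+1}$, and estimating one argument at a time gives
\begin{equation}
\label{eq:bound}
|V(v,v_1,\ldots,v_j)|\leq\|v\|_\infty\|v_1\|_\infty\cdots\|v_j\|_\infty\qquad\text{for }v_1,\ldots,v_j\in\A .
\end{equation}
Thus $V$ extends continuously to arguments from the uniform closure $\bar\A$ of $\A$. If $o\in K$, then approximation by smooth bodies shows that $h_K\in\bar\A$ and
\begin{equation}
\label{eq:VK}
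V(v,h_K[j])=\frac1\omega\int v\d S_j(K,\cdot)\qquad\text{for }v\in\bar\A .
\end{equation}
In particular, $\E(h_K)$ is a positive multiple of the $(j+1)$st intrinsic volume of $K$, so it is positive if and only if $\dim K\geq j+1$.

The next lemma is a form of the Aleksandrov--Fenchel inequality of Guan, Ma, Trudinger, and Zhu \cite{GMTZ}. We include a proof, using the method of Shenfeld and van Handel \cite{SvH}.

\begin{lemma}
\label{le:af}
If $v_2,\ldots,v_j\in\A$, then the form $Q=V(\cdot,\cdot,v_2,\ldots,v_j)$ is not positive definite on any two-dimensional subspace of $C^\infty(\sN)$. Consequently, for $h\in\A$ it is negative semidefinite on $\{v:Q(v,h)=0\}$, and $Q(v,h)^2\geq Q(v,v)Q(h,h)$ for all $v\in C^\infty(\sN)$.
\end{lemma}
\begin{proof}
It suffices to find a hyperplane on which $Q$ is negative semidefinite. For $j=1$ we have $Q(v,v)=\int v(v+\frac1n\Delta v)\d\sigma$, and the functions with mean zero will do. For $j\geq2$, put $f=s(W_{v_2},W_{v_2},W_{v_3},\ldots,W_{v_j})>0$ and
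\[
\mathcal Tv=\frac{v_2}{f}\,s(W_v,W_{v_2},\ldots,W_{v_j}),\qquad \d\nu=\frac f{v_2}\d\sigma .
\]
Then $\mathcal T$ is elliptic and $\int w\,\mathcal Tv\d\nu=Q(v,w)$, so $\mathcal T$ has an orthonormal basis of smooth eigenfunctions in $L^2(\nu)$. Since $\mathcal Tv_2=v_2>0$, its largest eigenvalue is $1$ and is simple. By \eqref{eq:garding} and the symmetry of $V$,
\[
\int(\mathcal Tv)^2\d\nu\geq\int v_2\,s(W_v,W_v,W_{v_3},\ldots,W_{v_j})\d\sigma=\int v\,\mathcal Tv\d\nu .
\]
Every eigenvalue therefore satisfies $\lambda^2\geq\lambda$, and all but the largest are non-positive.
\end{proof}

By the lemma, $k\mapsto V(v[k],u[j+1-k])$ is log-concave for $u,v\in\A$. Together with continuity this gives Minkowski's inequality
\begin{equation}
\label{eq:minkowski}
V(v,u[j])\geq\E(v)^{\frac1{j+1}}\,\E(u)^{\frac j{j+1}}\qquad\text{for }u,v\in\bar\A .
\end{equation}

\subsection{Potential Theory}
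Let $P_tv$ be the Poisson integral of the measure $v\d\sigma$. The kernel of $P_t$ is positive and symmetric, and $P_t$ multiplies spherical harmonics of degree $k$ by $t^k$. In particular, $\int v\,p_t\d\sigma=\int P_tv\d\bar\mu$, and the probability measures $p_t\d\sigma$ converge weakly to $\bar\mu$ as $t\to1$.

\begin{lemma}
\label{le:poisson}
For $t\in(0,1)$ there is a probability measure $\pi_t$ on $\SO(n+1)$ such that $P_tv=\int_{\SO(n+1)}v\circ\vartheta\d\pi_t(\vartheta)$ for every bounded Borel function $v$. If $v$ is $R$-Lipschitz for the Euclidean distance, then $\|P_tv-v\|_\infty\leq R\sqrt{2(1-t)}$.
\end{lemma}
\begin{proof}
The heat operator $e^{\tau\Delta}$ is the average of rotations with respect to the heat kernel of $\SO(n+1)$, because the Casimir operator acts on functions on $\sN$ as $\Delta$. Put $b=-\log t$ and $\lambda=\frac{n-1}2$. The classical identity $e^{-b\sqrt x}=\int_0^\infty b(4\pi\tau^3)^{-1/2}e^{-b^2/(4\tau)-\tau x}\d\tau$ with $x=(k+\lambda)^2$ reads
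\[
t^k=\int_0^\infty e^{-\tau k(k+n-1)}\,\frac{b}{\sqrt{4\pi\tau^3}}\,e^{-\frac{(b-2\lambda\tau)^2}{4\tau}}\d\tau .
\]
Hence $P_t$ is an average of heat operators, with total weight $1$ by the case $k=0$. This proves the first claim. The second follows from the Cauchy--Schwarz inequality, since $P_t(|\cdot-z|^2)(z)=2-2t$.
\end{proof}

We use two known estimates. The first is due to Firey \cite{FireyLocal}: if $K\subseteq B_R(o)$, then
\begin{equation}
\label{eq:firey}
S_j(K,\Kap_\alpha(e))\leq C(n)R^j\alpha^{n-j}
\end{equation}
for all caps. The second is the following, where part (a) is due to Labutin \cite{Labutin} (see also \cite{Wang}) and part (b) to Trudinger and Wang \cite[Section 2]{TW}.

\begin{theorem}
\label{thm:labutin}
There is $c=c(n)\geq2$ with the following property. Let $v$ be smooth on $B_{4\rho}(x)\subset\RN$ with $[\Hess v]_k\geq0$ for $1\leq k\leq j$.
\begin{enumerate}
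\item[\rm(a)] If $2j\leq n+1$ and $v\leq0$, then
\[
-v(x)\leq c\min_{B_\rho(x)}(-v)+c\int_0^{2\rho}\Big(\tau^{2j-n-1}\int_{B_\tau(x)}[\Hess v]_j\d y\Big)^{\frac1j}\frac{\d\tau}\tau .
\]
\item[\rm(b)] If $2j>n+1$, then the H\"older seminorm of $v$ on $B_\rho(x)$ with exponent $2-\frac{n+1}j$ is bounded in terms of $n$, $\rho$, and $\max|v|$.
\end{enumerate}
\end{theorem}

\section{Penalized Hessian Equations}
This section contains the proof of Theorem~\ref{thm:hessian}. Existence and uniqueness come from the continuity method, and the formula from analytic dependence on $t$.

\subsection{A Priori Estimates and Linearization}
\begin{lemma}
\label{le:apriori}
If $u\in\A$ solves \eqref{eq:pde}, then $u\geq1/C$ and $\|u\|_{C^2}\leq C$, where $C$ depends only on $n$, $\eps$, and upper bounds for $\|p\|_{C^2}$ and $1/\min p$.
\end{lemma}
\begin{proof}
At a maximum point of $u$ we have $s_j(W_u)\leq s_1(W_u)^j\leq u^j$, and at a minimum point $s_j(W_u)\geq u^j$. By \eqref{eq:pde},
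\begin{equation}
\label{eq:maxmin}
\max u^j\geq\min p\qquad\text{and}\qquad\min u^j\leq\max p .
\end{equation}

Next we bound the gradient of $w=\log u$. The matrix $A=W_u/u=\nabla^2w+\nabla w\otimes\nabla w+I$ lies in $\Gamma_j$ and satisfies
\[
F(A)=G(z,w),\qquad G(z,w)=\Big(\frac{p(z)+\eps}{e^{jw}+\eps}\Big)^{\frac1j}.
\]
The function $G$ and its first derivatives are bounded by $C$ on all of $\sN\times\R$. Consider a point where $|\nabla w|$ attains its maximum $\ell$, and assume $\ell\geq1$. Choose an orthonormal frame with $w_1=\ell$ at this point. Then $w_{1i}=0$ for all $i$, so we may assume that $\nabla^2w$ and $A$ are diagonal there, and $A_{11}=1+\ell^2$. Differentiating the equation gives $\sum_iF^{ii}w_{ii1}\geq-C\ell$. On the sphere, $w_{1ii}=w_{ii1}+w_1$ for $i\geq2$. Hence
\begin{equation}
\label{eq:bernstein}
0\geq\frac12\sum_iF^{ii}(|\nabla w|^2)_{ii}\geq\sum_iF^{ii}w_{ii}^2+\ell^2\sum_{i\geq2}F^{ii}-C\ell^2 .
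\end{equation}
If $j=1$, then $F^{ii}=1/n$, so $|\Delta w|\leq C\ell$, and the equation $\Delta w+\ell^2+n=nG$ gives $\ell\leq C$. Let $j\geq2$. If $A_{11}$ is the smallest eigenvalue of $A$, then $1+\ell^2\leq F(A)\leq C$. Otherwise $F^{11}\leq F^{ii}$ for some $i\geq2$, so \eqref{eq:bernstein} gives $\sum_iF^{ii}\leq C$, and $1+\ell^2\leq|A|\leq C$ by \eqref{eq:newton}. Thus $|\nabla\log u|\leq C$ in all cases. With \eqref{eq:maxmin} we obtain $1/C\leq u\leq C$ and $|\nabla u|\leq C$.

Finally, write $W=W_u$ and $T=\tr W>0$. We have $F(W)=\psi$, where $\psi=(p+\eps)^{1/j}b(u)$ and $b(x)=x(x^j+\eps)^{-1/j}$. Since $b'>0$ and $\Delta u\geq-nu$, the bounds above imply $\Delta\psi\geq-C$. At a maximum point of $T$, diagonalize $W$. The commutation formula $\Delta W=\nabla^2T+nW-TI$ and the concavity of $F$ give
\[
0\geq\sum_iF^{ii}T_{ii}=\sum_iF^{ii}(\Delta W)_{ii}-n\psi+T\sum_iF^{ii}\geq\Delta\psi-n\psi+T .
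\]
So $T\leq C$, and for $j\geq2$ the claim follows from \eqref{eq:newton}. For $j=1$ it follows from the Schauder estimates, as $\Delta u=n\psi-nu$ is bounded in $C^1$.
\end{proof}

\begin{lemma}
\label{le:linear}
The linearization of \eqref{eq:pde} at a solution $u\in\A$ is an isomorphism from $C^{2,1/2}(\sN)$ onto $C^{0,1/2}(\sN)$.
\end{lemma}
\begin{proof}
Up to the factor $j$, the linearization is
\[
\mathcal Lv=s(W_v,W_u[j-1])-\kappa v,\qquad \kappa=\frac{\eps}{u^j+\eps}\cdot\frac{s_j(W_u)}u .
\]
This is an elliptic operator of index zero, and its kernel consists of smooth functions. With $Q=V(\cdot,\cdot,u[j-1])$, the form
\[
B(v,w)=\int w\,\mathcal Lv\d\sigma=Q(v,w)-\int\kappa\,vw\d\sigma
\]
is symmetric. Since $0<\kappa u<s_j(W_u)$, we have $B(u,u)>0$. If $\mathcal Lv=0$ with $v\neq0$, then $u$ and $v$ span a plane on which $B$ is positive semidefinite. As $\kappa>0$, the form $Q$ is positive definite on this plane, contrary to Lemma~\ref{le:af}.
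\end{proof}

\subsection{Explicit Solutions}
We first check the claim made after \eqref{eq:recursion}. If $v_i$ is the restriction to $\sN$ of a homogeneous polynomial $\tilde v_i$ of degree $d_i$, then $W_{v_i}(z)$ is the restriction of $\Hess\tilde v_i(z)+(1-d_i)\tilde v_i(z)I$ to $z^\perp$. The mixed discriminant of the restrictions of $n$ fixed matrices to $z^\perp$ is a quadratic form in $z\in\sN$. Expand $s(W_{v_1},\ldots,W_{v_j})$ by multilinearity. Each term containing a Hessian has degree at most $d_1+\cdots+d_j$, and the remaining term is a multiple of $v_1\cdots v_j$. By induction, the right side of \eqref{eq:recursion} and $H_m$ are polynomials of degree at most $m$.

\begin{proof}[Proof of Theorem~\ref{thm:hessian}]
Let $Z$ be the set of pairs $(\tau,u)\in[0,1]\times\A$ such that $u$ solves \eqref{eq:pde} with $1-\tau+\tau p$ in place of $p$. By Lemma~\ref{le:apriori}, the matrices $W_u$ are bounded and $s_j(W_u)$ is bounded away from zero on $Z$, so they stay in a compact subset of $\Gamma_j$. The Evans--Krylov theorem and the Schauder estimates \cite[Chapters 6 and 17]{GT} now bound all derivatives of $u$. Thus $Z$ is compact in $[0,1]\times C^{2,1/2}(\sN)$. By Lemma~\ref{le:linear}, the implicit function theorem, and elliptic regularity, the projection $Z\to[0,1]$ is a local homeomorphism. Hence the number of solutions is finite and independent of $\tau$. For $\tau=0$ the connected group $\SO(n+1)$ acts continuously on this finite set, so every solution is constant. The only constant solution is $u=1$. This proves the first statement.

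Let $\tilde u_t$ be the solution for $p=p_t$ and $\eps=1-t$, so that $\tilde u_0=1$. It is a zero of
\[
\mathcal G(u,t)=(u^j+1-t)\,s_j(W_u)-u^j(p_t+1-t).
\]
This is a holomorphic function of complex-valued $u\in C^{2,1/2}$ and of complex $t$ near $[0,1)$, with values in $C^{0,1/2}$. By Lemma~\ref{le:linear} and the holomorphic implicit function theorem, there is a holomorphic branch of zeros through each point $(\tilde u_{t_0},t_0)$. For real $t$ near $t_0$ it is real by local uniqueness, and so it belongs to $\A$. By the first statement it coincides with $\tilde u_t$ for such $t\geq0$. These branches define a holomorphic extension of $t\mapsto\tilde u_t$ to a neighborhood $\Omega$ of $[0,1)$ in $\mathbb C$. The derivative of $\mathcal G$ with respect to $u$ at $(1,0)$ is $\frac jn(2\Delta+n)$. Comparing coefficients in $\mathcal G(\tilde u_t,t)=0$ therefore shows that the Taylor coefficients of $\tilde u_t$ at $0$ satisfy \eqref{eq:recursion}, so they are the functions $H_m$.

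It remains to apply Lindel\"of's summation method. As $\delta\to0^+$, the entire functions $\Lambda_\delta(\zeta)=1+\sum_{m\geq1}m^{-\delta m}\zeta^m$ converge to $(1-\zeta)^{-1}$ locally uniformly on $\mathbb C\setminus[1,\infty)$; see \cite[Theorem 32]{Hardy}. Fix $t\in[0,1)$ and a compact convex neighborhood $U\subset\Omega$ of $[0,t]$. For $\zeta\in\partial U$ we have $t/\zeta\notin[1,\infty)$. Cauchy's formula gives
\[
1+\sum_{m=1}^\infty m^{-\delta m}t^mH_m=\frac1{2\pi i}\int_{\partial U}\Lambda_\delta\Big(\frac t\zeta\Big)\,\tilde u_\zeta\,\frac{\d\zeta}\zeta\longrightarrow\frac1{2\pi i}\int_{\partial U}\frac{\tilde u_\zeta}{\zeta-t}\d\zeta=\tilde u_t
\]
in $C^{2,1/2}(\sN)$.
\end{proof}

\section{Christoffel--Minkowski Problems}
We now let $t\to1$. Even if $\mu$ is an area measure, we do not know that the functions $u_t$ are convex. We therefore need stability and compactness results that are valid in $\A$.

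\subsection{Stability for Admissible Functions}
The following lemma adapts Schneider's proof of stability in the Aleksandrov--Fenchel--Jessen theorem \cite{SchneiderStab}. No bound on $u$ is assumed.

\begin{lemma}
\label{le:stability}
Let $u\in\A$, let $h\in\bar\A$ with $\E(h)>0$, and let $\eta\in(0,\frac12)$. If
\[
\E(u)\geq(1-\eta)\E(h)\qquad\text{and}\qquad V(h,u[j])\leq(1+\eta)\E(h),
\]
then, with $C=C(n)$,
\begin{align}
\label{eq:stab_weak}
|V(\varphi,u[j])-V(\varphi,h[j])|&\leq C\sqrt\eta\;V(\varphi,h[j])\qquad\text{for all }\varphi\in\A,\\
\label{eq:stab_L2}
\|u^\circ-h^\circ\|_2&\leq C\eta^{2^{-j}}\|h\|_\infty .
\end{align}
\end{lemma}
\begin{proof}
By approximation we may assume $h\in\A$. Fix $\varphi\in\A$, and for $0\leq k<m\leq j+1$ put
\[
r_{m,k}=\frac{V(u[k+1],h[m-k-1],\varphi[j+1-m])}{V(u[k],h[m-k],\varphi[j+1-m])}.
\]
By Lemma~\ref{le:af}, $r_{m,k}$ is non-increasing in $k$. We claim that
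\begin{equation}
\label{eq:ratios}
|r_{m,k}-1|\leq C\eta^{2^{m-j-1}} .
\end{equation}
For $m=j+1$ this follows from monotonicity in $k$, since the assumptions give $r_{j+1,j}\geq\frac{1-\eta}{1+\eta}$ and $r_{j+1,0}\cdots r_{j+1,j-1}\leq1+\eta$. To pass from $m\geq2$ to $m-1$, let $0\leq k\leq m-2$ and
\[
Q=V(\cdot,\cdot,u[k],h[m-k-2],\varphi[j+1-m]).
\]
The functions $v=u-r_{m,k}h$ and $w=\varphi-\frac{Q(h,\varphi)}{Q(h,h)}h$ are $Q$-orthogonal to $h$, and
\begin{gather*}
-Q(v,v)=r_{m,k}(r_{m,k}-r_{m,k+1})\,Q(h,h),\qquad -Q(w,w)\leq\frac{Q(h,\varphi)^2}{Q(h,h)},\\
Q(v,w)=(r_{m-1,k}-r_{m,k})\,Q(h,\varphi).
\end{gather*}
By Lemma~\ref{le:af} we may apply the Cauchy--Schwarz inequality to $-Q$, which yields
\[
(r_{m-1,k}-r_{m,k})^2\leq r_{m,k}(r_{m,k}-r_{m,k+1}).
\]
This proves \eqref{eq:ratios} by downward induction. Since $r_{j,0}\cdots r_{j,j-1}=V(\varphi,u[j])/V(\varphi,h[j])$, we obtain \eqref{eq:stab_weak}.

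Now take $\varphi=1$ and $f=u-h$. The cases $m=1$ and $m=2$ of \eqref{eq:ratios}, together with \eqref{eq:bound}, give
\begin{align*}
\Big|\int f\d\sigma\Big|&=|r_{1,0}-1|\int h\d\sigma\leq C\eta^{2^{-j}}\|h\|_\infty,\\
\Big|\int f\big(f+\tfrac1n\Delta f\big)\d\sigma\Big|&=|r_{2,0}r_{2,1}-2r_{2,0}+1|\;V(h,h,1[j-1])\leq C\eta^{2^{1-j}}\|h\|_\infty^2 .
\end{align*}
The operator $1+\frac1n\Delta$ has eigenvalue $1$ on constants, $0$ on linear functions, and at most $-1$ on all higher spherical harmonics. Hence $\|f^\circ\|_2^2\leq2(\int f\d\sigma)^2-\int f(f+\frac1n\Delta f)\d\sigma$, and \eqref{eq:stab_L2} follows.
\end{proof}

\subsection{Further Preparations}
\begin{lemma}
\label{le:holder}
Let $u\in\A$ and $M>0$ be such that $\int u\d\sigma\leq M$ and $\int_{\Kap_\alpha(e)}s_j(W_u)\d\sigma\leq M\alpha^{n-j}$ for all caps. Then $\|u\|_{C^{0,\beta}(\sN)}\leq C$, where $\beta=\beta(n)>0$ and $C=C(n,M)$.
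\end{lemma}
\begin{proof}
For $r>0$ and $z\in\sN$, the eigenvalues of $\Hess u(rz)$ are $0$ and those of $W_u(z)/r$. Thus $[\Hess u]_k>0$ on $\RN\setminus\{o\}$ for $k\leq j$. In particular, $u$ is positive and subharmonic there, and the mean value inequality gives $\max_{\sN}u\leq C$. If $2j>n+1$, the claim follows from Theorem~\ref{thm:labutin}(b).

Otherwise fix $z\in\sN$. In polar coordinates, the assumption gives $\int_{B_\tau(z)}[\Hess u]_j\d y\leq C\tau^{n+1-j}$ for $\tau\leq\frac12$. Put $N(\rho)=\max_{B_\rho(z)}u-u(z)$. For $\rho\leq\frac18$, Theorem~\ref{thm:labutin}(a) applied to $u-\max_{B_{4\rho}(z)}u$ yields $N(4\rho)\leq c\,(N(4\rho)-N(\rho))+C\rho$, and hence
\[
N(\rho)\leq(1-\tfrac1c)N(4\rho)+C\rho .
\]
Iteration gives $N(\rho)\leq C\rho^\beta$. So $u(y)-u(z)\leq C|y-z|^\beta$ for all $y,z\in\sN$.
\end{proof}

The next lemma will show that the penalization loses no mass in the limit. Note that (i) implies $\theta_\mu>0$. If $o\in K$, then $K$ contains a segment of length $\|h_K\|_\infty$ with endpoint $o$, so that
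\begin{equation}
\label{eq:theta}
\int h_K\d\bar\mu\geq\theta_\mu\|h_K\|_\infty .
\end{equation}

\begin{lemma}
\label{le:mass}
Let $\mu$ satisfy {\rm(i)} and {\rm(ii)}, and let $K\in\KN$ with $o\in K\neq\{o\}$. If $S_j(K,\cdot)\leq\mu$ and $\int h_K\d S_j(K,\cdot)\geq\int h_K\d\mu$, then $\dim K\geq j+1$ and $S_j(K,\cdot)=\mu$.
\end{lemma}
\begin{proof}
By \eqref{eq:theta} we have $\E(h_K)>0$, so $\dim K\geq j+1$. The measure $\nu=\mu-S_j(K,\cdot)$ is non-negative and centered, and $\int h_K\d\nu=0$. For $x\in K$ it follows that
\[
\int|\langle x,z\rangle|\d\nu(z)=2\int\max\{\langle x,z\rangle,0\}\d\nu(z)\leq2\int h_K\d\nu=0 .
\]
Thus $\nu$ is concentrated on the orthogonal complement of $K$, whose dimension is at most $n-j$. Since $\nu\leq\mu$, condition (ii) gives $\nu=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By homogeneity we may assume $\mu(\sN)=\omega$, that is, $r_\mu=1$. We write $\eps=1-t$. By Theorem~\ref{thm:hessian}, we have $u_t\in\A$ and
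\begin{equation}
\label{eq:basic}
s_j(W_{u_t})\leq p_t+\eps,\qquad \E(u_t)\geq\int\frac{u_t^{j+1}}{u_t^j+\eps}\,p_t\d\sigma .
\end{equation}

\emph{Necessity and representation formula.}
Let $\mu=S_j(K,\cdot)$ with $\dim K\geq j+1$. Area measures are centered, and $\int|\langle e,z\rangle|\d\mu(z)$ is a positive multiple of the $j$th intrinsic volume of the projection of $K$ onto $e^\perp$, which is positive. This gives (i). If $j<n$ and $\dim E=n-j$, then $E\cap\sN$ is covered by $O(\alpha^{-(n-j-1)})$ caps of radius $\alpha$, so \eqref{eq:firey} gives (ii). It remains to prove \eqref{eq:rate}, which implies (iii), formula \eqref{eq:formula}, and uniqueness.

Translate $K$ so that $h=h_K$ satisfies $h=h^\circ$. Then $o\in K$. Put $R=\|h\|_\infty$ and $a=\E(h)^{1/(j+1)}$. Since $V(1,h[j])=1$, we get $a\leq1\leq R$ from \eqref{eq:minkowski} and \eqref{eq:bound}, and \eqref{eq:theta} gives $a^{j+1}\geq\theta_\mu R$. Therefore
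\[
\theta_\mu\leq a^{j+1}\leq1\qquad\text{and}\qquad 1\leq R\leq1/\theta_\mu .
\]
In what follows, $C$ depends only on $n$ and $\theta_\mu$.

Let $t\in(0,1)$ and $a_t=\E(u_t)^{1/(j+1)}>0$. By Lemma~\ref{le:poisson}, \eqref{eq:VK}, \eqref{eq:minkowski}, and the rotation invariance of $\E$,
\[
\int u_t\,p_t\d\sigma=\int_{\SO(n+1)}V(u_t\circ\vartheta,h[j])\d\pi_t(\vartheta)\geq a^ja_t .
\]
The function $x\mapsto x^{j+1}/(x+\eps^{1/j})^j$ is increasing and convex on $(0,\infty)$, and it does not exceed $x^{j+1}/(x^j+\eps)$. So \eqref{eq:basic} and Jensen's inequality give
\[
a_t^{j+1}\geq\frac{(a^ja_t)^{j+1}}{(a^ja_t+\eps^{1/j})^j},
\]
which simplifies to
\begin{equation}
\label{eq:lower}
a_t\geq a-a^{-j}\eps^{1/j}.
\end{equation}
On the other hand, $h$ is $R$-Lipschitz, so \eqref{eq:basic} and Lemma~\ref{le:poisson} give
\[
V(h,u_t[j])\leq\int P_th\d\bar\mu+R\eps\leq\E(h)+R\sqrt{2\eps}+R\eps .
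\]
For $\eps<1/C$, Lemma~\ref{le:stability} thus applies with $\eta=C\eps^{1/(j+1)}$, and we obtain
\begin{equation}
\label{eq:L2}
\|u_t^\circ-h\|_2\leq C\eps^{2^{-j}/(j+1)} .
\end{equation}

In particular, $\int u_t\d\sigma=\int u_t^\circ\d\sigma\leq C$. By Lemma~\ref{le:poisson}, the measure $p_t\d\sigma$ is an average of rotated copies of $\bar\mu$. Hence \eqref{eq:firey} and \eqref{eq:basic} show that $\int_{\Kap_\alpha(e)}s_j(W_{u_t})\d\sigma\leq C\alpha^{n-j}$ for all caps. By Lemma~\ref{le:holder}, the function $u_t$, and with it $f=u_t^\circ-h$, has $C^{0,\beta}$ norm at most $C$. Consequently $|f|\geq\frac12\|f\|_\infty$ on a cap of radius $\|f\|_\infty^{1/\beta}/C$, and so $\|f\|_\infty^{2+n/\beta}\leq C\|f\|_2^2$. Now \eqref{eq:L2} gives $\|f\|_\infty\leq C\eps^\gamma$. Finally, $u_t-f$ is subadditive, and $\max_{\sN}u_t\geq a_t\geq a/2$ for $\eps<1/C$ by \eqref{eq:bound} and \eqref{eq:lower}. Thus $d_\mu(t)\leq8\|f\|_\infty/a$, and \eqref{eq:rate} is proved.

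\medskip

\emph{Sufficiency.}
Assume (i)--(iii). Choose $t_i\to1$ with $d_\mu(t_i)\to0$, and put $\eps_i=1-t_i$, $M_i=\max_{\sN}u_{t_i}$, and $g_i=u_{t_i}/M_i$. For $y,z\in\sN$ with $|y-z|\leq1$ we have
\[
g_i(y)\leq g_i(z)+g_i(y-z)+d_\mu(t_i)\leq g_i(z)+|y-z|+d_\mu(t_i).
\]
Since each $g_i$ is continuous and $d_\mu(t_i)\to0$, the sequence is equicontinuous. After passing to a subsequence it converges uniformly, and its limit is non-negative and subadditive. So the limit is $h_L$ for some $L\in\KN$ with $o\in L$ and $\|h_L\|_\infty=1$. By \eqref{eq:theta},
\[
\int g_i\,p_{t_i}\d\sigma\to\int h_L\d\bar\mu>0\qquad\text{and}\qquad\int g_i^j\,p_{t_i}\d\sigma\to\int h_L^j\d\bar\mu>0 .
\]

Next we bound $M_i$ from both sides. Since $x^{j+1}/(x^j+\eps)\geq x-\eps^{1/j}$ for $x>0$, it follows from \eqref{eq:basic} and \eqref{eq:minkowski} that
\begin{equation}
\label{eq:energy}
M_i\int g_i\,p_{t_i}\d\sigma-\eps_i^{1/j}\leq\E(u_{t_i})\leq V(1,u_{t_i}[j])^{\frac{j+1}j}\leq4 .
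\end{equation}
So $M_i$ is bounded. By \eqref{eq:bound} and \eqref{eq:pde},
\[
1\geq V(1,g_i[j])=\int\frac{g_i^j\,(p_{t_i}+\eps_i)}{u_{t_i}^j+\eps_i}\d\sigma\geq\frac1{M_i^j+\eps_i}\int g_i^j\,p_{t_i}\d\sigma ,
\]
so $\liminf M_i>0$. Along a further subsequence, $u_{t_i}\to h_K$ uniformly, where $K$ is a positive multiple of $L$.

By continuity, $V(\varphi,u_{t_i}[j])\to V(\varphi,h_K[j])$ for all $\varphi\in\A$. As $\A$ spans $C^\infty(\sN)$, this means that $s_j(W_{u_{t_i}})\d\sigma$ converges weakly to $\omega^{-1}S_j(K,\cdot)$. Hence $S_j(K,\cdot)\leq\mu$ by \eqref{eq:basic}. The first inequality in \eqref{eq:energy} becomes $\int h_K\d\bar\mu\leq\E(h_K)$ in the limit. Lemma~\ref{le:mass} now shows that $\dim K\geq j+1$ and $S_j(K,\cdot)=\mu$.
\qed

\section{Further Discussion}
\subsection{Examples}
If $\mu$ is centered, then $Y_1=0$ and the recursion \eqref{eq:recursion} begins with
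\[
H_1=0,\qquad H_2=-\frac nj\cdot\frac{Y_2}{3n+4},\qquad H_3=-\frac nj\Big(\frac{Y_3}{5n+12}+\frac{2(n+1)\,Y_2}{(3n+4)^2}\Big).
\]
For the uniform measure all $H_m$ with $m\geq1$ vanish, and \eqref{eq:formula} returns the ball of radius $r_\mu$.

For $j=n$, every element of $\A$ is a support function, so $d_\mu\equiv0$ for every $\mu$. Thus \eqref{eq:formula} solves the Minkowski problem for every measure satisfying (i). For instance, it expresses the support function of a polytope with interior points through the normals and areas of its facets.

\subsection{An Alternative Criterion}
The test for subadditivity can be replaced by a comparison of two numbers. For $\mu$ satisfying (i), let
\[
\Phi(\mu)=\min\Big\{\Big(\int h_L\d\bar\mu\Big)^{\frac{j+1}j}:L\in\KN,\ o\in L,\ \E(h_L)=1\Big\}.
\]
By \eqref{eq:theta} and Blaschke's selection theorem, the minimum is attained and positive.

\begin{theorem}
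\label{thm:alternative}
If $\mu$ satisfies {\rm(i)} and {\rm(ii)}, then
\[
\limsup_{t\to1^-}\E(u_t)\leq\Phi(\mu),
\]
with equality if and only if $\mu$ is the $j$th area measure of a convex body.
\end{theorem}
\begin{proof}
Assume again that $\mu(\sN)=\omega$. A suitable multiple $K$ of a minimizer satisfies $\E(h_K)=\int h_K\d\bar\mu=\Phi(\mu)$. By \eqref{eq:minkowski} and \eqref{eq:basic},
\[
\Phi(\mu)^{\frac1{j+1}}\E(u_t)^{\frac j{j+1}}\leq V(h_K,u_t[j])\leq\int h_K\,(p_t+1-t)\d\sigma\longrightarrow\Phi(\mu),
\]
which proves the inequality. If equality holds, then along some sequence $t_i\to1$, Lemma~\ref{le:stability} applies to $u_{t_i}$ and $h_K$ with $\eta\to0$. By \eqref{eq:stab_weak}, the measures $s_j(W_{u_{t_i}})\d\sigma$ converge weakly to $\omega^{-1}S_j(K,\cdot)$. Hence $S_j(K,\cdot)\leq\mu$, and Lemma~\ref{le:mass} gives $S_j(K,\cdot)=\mu$.

Conversely, let $\mu=S_j(L,\cdot)$ with $o\in L$. Then $\dim L\geq j+1$ by (i), and $\Phi(\mu)=\E(h_L)$ by \eqref{eq:minkowski}. Equality now follows from \eqref{eq:lower}.
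\end{proof}

\subsection{Further Observations}
\label{se:observations}
If $\mu$ is invariant under a group of orthogonal transformations, then so is every $H_m$, and hence so is the body given by \eqref{eq:formula}. Suppose in particular that $\mu$ satisfies (i) and (ii) and is invariant under the rotations fixing $e\in\sN$. Comparing Theorem~\ref{thm:main} with \cite[Theorem 1.1]{MU}, we see that (iii) holds if and only if the two functions
\[
\alpha\mapsto\sin(\alpha)^{j-n}\int_{\Kap_\alpha(\pm e)}|\langle e,z\rangle|\d\mu(z)
\]
are non-decreasing. In that case \eqref{eq:formula} sums, up to a linear function, to the closed expression found there.

One might hope to treat general measures by requiring this monotonicity for every axis $e$. For $1<j<n$ this cannot give a characterization. The measures satisfying any given system of linear inequalities form a convex set, whereas the cone of $j$th area measures is not closed under addition \cite[Theorem 8.4.1]{Schneider}. A nonlinear condition is therefore unavoidable. We do not know whether (iii) can be replaced by a simpler one.

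\begin{thebibliography}{99}
\small

\bibitem{Berg} C.~Berg, \emph{Corps convexes et potentiels sph\'eriques}, Mat.-Fys. Medd. Danske Vid. Selsk. \textbf{37} (1969), no.~6.

\bibitem{BHO} L.~Brauner, G.~C.~Hofst\"atter, and O.~Ortega-Moreno, \emph{Mixed Christoffel--Minkowski problems for bodies of revolution}, arXiv:2508.09794.

\bibitem{BIS} P.~Bryan, M.~N.~Ivaki, and J.~Scheuer, \emph{Christoffel--Minkowski flows}, Trans. Amer. Math. Soc. \textbf{376} (2023).

\bibitem{CNS} L.~Caffarelli, L.~Nirenberg, and J.~Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III}, Acta Math. \textbf{155} (1985).

\bibitem{Firey68} W.~J.~Firey, \emph{Christoffel's problem for general convex bodies}, Mathematika \textbf{15} (1968).

\bibitem{Firey70} W.~J.~Firey, \emph{Intermediate Christoffel--Minkowski problems for figures of revolution}, Israel J. Math. \textbf{8} (1970).

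\bibitem{FireyLocal} W.~J.~Firey, \emph{Local behaviour of area functions of convex bodies}, Pacific J. Math. \textbf{35} (1970).

\bibitem{Garding} L.~G\aa rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. \textbf{8} (1959).

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GM} P.~Guan and X.-N.~Ma, \emph{The Christoffel--Minkowski problem I: Convexity of solutions of a Hessian equation}, Invent. Math. \textbf{151} (2003).

\bibitem{GMTZ} P.~Guan, X.-N.~Ma, N.~Trudinger, and X.~Zhu, \emph{A form of Alexandrov--Fenchel inequality}, Pure Appl. Math. Q. \textbf{6} (2010).

\bibitem{GMZ} P.~Guan, X.-N.~Ma, and F.~Zhou, \emph{The Christoffel--Minkowski problem III: Existence and convexity of admissible solutions}, Comm. Pure Appl. Math. \textbf{59} (2006).

\bibitem{GX} P.~Guan and C.~Xia, \emph{$L^p$ Christoffel--Minkowski problem: the case $1<p<k+1$}, Calc. Var. Partial Differential Equations \textbf{57} (2018).

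\bibitem{Hardy} G.~H.~Hardy, \emph{Divergent Series}, Clarendon Press, 1949.

\bibitem{HMS} C.~Hu, X.-N.~Ma, and C.~Shen, \emph{On the Christoffel--Minkowski problem of Firey's $p$-sum}, Calc. Var. Partial Differential Equations \textbf{21} (2004).

\bibitem{Labutin} D.~A.~Labutin, \emph{Potential estimates for a class of fully nonlinear elliptic equations}, Duke Math. J. \textbf{111} (2002).

\bibitem{LLT} B.~Li, J.-G.~Liu, and R.~Tang, \emph{Solving the Minkowski problem by continuation from the unit sphere: spherical harmonic discretization and error estimates}, arXiv:2610.39047.

\bibitem{LW} H.~Li and Y.~Wan, \emph{Uniqueness of solutions to some classes of anisotropic and isotropic curvature problems}, arXiv:2309.14194.

\bibitem{MU} F.~Mussnig and J.~Ulivelli, \emph{Explicit solutions to Christoffel--Minkowski problems and Hessian equations under rotational symmetries}, arXiv:2508.11600.

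\bibitem{SchneiderStab} R.~Schneider, \emph{Stability in the Aleksandrov--Fenchel--Jessen theorem}, Mathematika \textbf{36} (1989).

\bibitem{Schneider} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd expanded ed., Cambridge University Press, 2014.

\bibitem{SvH} Y.~Shenfeld and R.~van Handel, \emph{Mixed volumes and the Bochner method}, Proc. Amer. Math. Soc. \textbf{147} (2019).

\bibitem{TW} N.~S.~Trudinger and X.-J.~Wang, \emph{Hessian measures II}, Ann. of Math. (2) \textbf{150} (1999).

\bibitem{Wang} X.-J.~Wang, \emph{The $k$-Hessian equation}, in: Geometric Analysis and PDEs, Lecture Notes in Math. \textbf{1977}, Springer, 2009.

\end{thebibliography}

\end{document}
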